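# An elementary proof of the classification of non-CCA Cayley graphs of odd square-free order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobson, Hujdurović, Kutnar and Morris determined the connected Cayley graphs of odd square-free order that have a non-affine colour-preserving automorphism. Their proof, like the later one of Morgan, Morris and Verret, depends on the classification of finite simple groups. We give a short elementary proof. It reduces the problem to groups with two generators of prime order. A Fourier argument settles this case unless both generators have order 3, and then the image of a single hexagon forces the group to have order 21.

## 1. Introduction

Let $G$ be a finite group, and let $S=S^{-1}\subseteq G\setminus\{1\}$ generate $G$. The connected Cayley graph $\Gamma=\mathrm{Cay}(G,S)$ has an edge $\{x,xs\}$ of colour $\{s,s^{-1}\}$ for each $x\in G$ and $s\in S$. Its group $A$ of *colour-preserving automorphisms* consists of the permutations $\varphi$ of $G$ such that
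$$\varphi(xs)\in\{\varphi(x)s,\ \varphi(x)s^{-1}\}\qquad(x\in G,\ s\in S).$$
We identify $G$ with the group of left translations, so $G\le A$.

A permutation of $G$ is *affine* if it has the form $x\mapsto g\,\alpha(x)$ with $g\in G$ and $\alpha\in\mathrm{Aut}(G)$, or equivalently if it normalises $G$. The graph is *CCA* if every element of $A$ is affine, that is, if $G\trianglelefteq A$.

Let $F_{21}$ be the nonabelian group of order 21. A *Fano set* in $F_{21}$ is a set $\{a^{\pm1},b^{\pm1}\}$, where $a$ and $b$ generate different subgroups of order 3. Let $\Lambda$ be the line graph of the Heawood graph. Its vertices are the 21 flags (incident point–line pairs) of the Fano plane, and two flags are adjacent when they share a point or a line.

**Theorem** (Dobson, Hujdurović, Kutnar and Morris [1]). *Let $\Gamma=\mathrm{Cay}(G,S)$ be a connected Cayley graph of odd square-free order. Then $\Gamma$ is not CCA if and only if*

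1. *$G=G_1\times E$ with $E\cong F_{21}$, and*
2. *$S=S_1\cup S_2$, where $S_1\subseteq G_1$ and $S_2$ is a Fano set in $E$.*

*In that case $\Gamma$ is the Cartesian product $\mathrm{Cay}(G_1,S_1)\,\square\,\mathrm{Cay}(E,S_2)$. The first factor is CCA, and the second is isomorphic to $\Lambda$. All Fano sets are equivalent under $\mathrm{Aut}(F_{21})$, so the second factor is the unique connected non-CCA Cayley graph of order 21.*

### Previous proofs

The proof in [1] builds on a structure theorem of Hujdurović, Kutnar, D. W. Morris and J. Morris [2, Theorem 6.8]. It uses the determination of the simple groups with a 2-complement, which rests on the classification of finite simple groups. It also uses the O'Nan–Scott theorem, results on permutation groups of square-free degree, the subgroups of $\mathrm{PSL}(2,p)$, and the Schur multiplier of $\mathrm{PSL}(2,7)$. Uniqueness in order 21 is completed by a computer check.

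Morgan, Morris and Verret [4, §5] gave a more streamlined argument for a larger class, the groups with cyclic Sylow subgroups and order not divisible by four. It is an induction through a minimal normal subgroup of $A$. It still needs the simple groups with a 2-complement, the structure of $\mathrm{PSL}(2,p)$, and the Schur multiplier. Recently D. W. Morris [5, Corollary 1.9] extended the Theorem to colour-permuting automorphisms, using [1] as an input. I know of no earlier proof that avoids the classification.

### What is new

The contribution of this paper is the proof. It establishes the whole Theorem, including existence and uniqueness in order 21, without induction on $|G|$, nonabelian simple groups, or a computer. It does not treat the larger class of [4]. Apart from basic group theory and Fourier inversion on a cyclic group, it uses two textbook facts.

* A group $G$ of square-free order has $G'$ and $G/G'$ cyclic (Hölder; see [7, Theorem V.3.11]).
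* A primitive $k$th root of unity has degree $\phi(k)$ over $\mathbb Q$, where $\phi$ is Euler's function.

The main new steps are Lemmas 2 and 3 and the reduction in Proposition 4.

Several elementary observations are known, and are proved again here. The passage to generators of prime order, the fact that vertex stabilisers are 2-groups, and the splitting of automorphisms over a coprime direct product come from [2]. The argument about edges between cosets in Lemma 1(b) appears in [1]. The description of the example by the Heawood graph is in [4]. The use of characters to find blocks goes back to Burnside. Colour-alternating cycles are used in a way related to Lemma 3, for $p$-groups, by Kutnar, Malnič and Marušič [3].

## 2. Signs and blocks

From now on $|G|$ is odd and square-free. Every subgroup of $G$ is then a Hall subgroup, so every normal subgroup is characteristic.

Put $F=C_G(G')$, a normal subgroup containing $G'$. Since $F'\le G'\le Z(F)$, the group $F$ is nilpotent, and hence cyclic. Also $C_G(F)=F$. Every subgroup of $F$, and in particular every subgroup of $G'$, is normal in $G$. It follows that $G'$ is generated by the commutators $[a,b]=aba^{-1}b^{-1}$, with $a$ and $b$ taken from any generating set of $G$.

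**Signs.** For $\varphi\in A$, $x\in G$ and $s\in S$, define the *sign* $\varepsilon(x,s)=\varepsilon_\varphi(x,s)\in\{\pm1\}$ by $\varphi(xs)=\varphi(x)s^{\varepsilon(x,s)}$. The map $\varphi$ takes the monochromatic cycle $x\langle s\rangle$ onto a cycle of the same colour. So the sign is constant along this cycle, and
$$\varphi(xs^i)=\varphi(x)\,s^{i\varepsilon(x,s)}\qquad(i\in\mathbb Z).\tag{1}$$
Thus signs are also defined for nontrivial powers of $s$, and they agree with the sign for $s$. Put
$$R=\{\text{elements of prime order that are powers of elements of }S\}.$$
This set generates $G$ and is closed under taking nontrivial powers.

Suppose that $\varepsilon(x,s)$ is independent of $x$ for each $s\in R$. Then $\varphi(x)^{-1}\varphi(xg)$ is independent of $x$ for every $g\in G$. It is therefore a homomorphism in $g$, and $\varphi$ is affine. If all the signs are $+1$, then $\varphi$ is a left translation.

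**Blocks.** Call a subgroup $H\le G$ a *block* of $\Gamma$ if $\varphi(xH)=\varphi(x)H$ for all $\varphi\in A$ and $x\in G$.

* **(B1)** A subgroup generated by elements of $R$ is a block, by (1). An intersection of blocks is a block.
* **(B2)** If $T=T^{-1}\subseteq R$, then every block of $\mathrm{Cay}(\langle T\rangle,T)$ is a block of $\Gamma$. Indeed, each map $h\mapsto\varphi(x)^{-1}\varphi(xh)$ is a colour-preserving automorphism of the smaller graph that fixes 1.

**Lemma 1.**

(a) *If $K\trianglelefteq A$, then $K\cap G$ is a block.*

(b) *Let $M\trianglelefteq G$ be a block. If $|M|$ is prime or $M\cap R=\emptyset$, then $M\trianglelefteq A$.*

(c) *If $F\trianglelefteq A$, then $\Gamma$ is CCA.*

*Proof.* An element of $A$ of odd order that fixes $x$ fixes each pair $\{xs,xs^{-1}\}$ pointwise, so it is trivial by connectedness. Hence the stabiliser $A_1$ of the vertex 1 is a 2-group, and $|A:G|=|A_1|$ is a power of 2. If $K\trianglelefteq A$, then $|K:K\cap G|=|KG:G|$ is a power of 2, while the orbit length $|K:K_1|$ divides $|G|$. These indices are coprime, so
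$$K=(K\cap G)K_1.\tag{2}$$

(a) By (2), the $K$-orbit of 1 is $K\cap G$. The $K$-orbits are therefore the left cosets of $K\cap G$, and $A$ permutes them.

(b) Let $\alpha=\varphi u\varphi^{-1}$, with $u\in M$ and $\varphi\in A$. Then $\alpha$ has odd order and maps each coset of $M$ to itself. Let $s\in R$, and suppose that $\varepsilon_\alpha(x,s)=-1$. Then $xsM=xs^{-1}M$, so $s^2\in M$, and hence $s\in M$. By hypothesis $M=\langle s\rangle$. But now $\alpha$ acts on the cycle $x\langle s\rangle$ as a reflection, which is impossible for an element of odd order. So $\alpha$ is the left translation by $\alpha(1)\in M$.

(c) Let $C=C_A(F)\trianglelefteq A$. Since $C\cap G=F$, equation (2) gives $C=F\times C_1$. So $C_1$ is the unique Sylow 2-subgroup of $C$, and it is normal in $A$. It fixes a vertex, so it is trivial. Thus $A/F$ embeds in the abelian group $\mathrm{Aut}(F)$, and $G\trianglelefteq A$. ∎

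## 3. Two generators

**Lemma 2.** *The subgroup $M=G'$ is a block in each of the following cases.*

(i) *$G=\langle a,b\rangle$, where $a,b\in R$ have different orders.*

(ii) *$G\cong F_{21}$, and $R$ contains generators of three different subgroups of order 3.*

(iii) *$G=\langle a,b\rangle$, where $a,b\in R\setminus M$ have the same order $q\ge5$.*

*Proof.* Put $m=|M|$. Fix $\varphi\in A$, a homomorphism $\chi\colon G\to\mathbb C^\times$ whose image has prime order, and a nontrivial homomorphism $\psi\colon M\to\mathbb C^\times$. Define
$$v(x)=\sum_{u\in M}\overline{\psi(u)}\,\chi(\varphi(ux)).$$
It suffices to prove that $v=0$ for all such choices. Fourier inversion on $M$ then shows that each $\chi\circ\varphi$ is constant on cosets of $M$. The characters $\chi$ separate the elements of $G/M$, which is cyclic of square-free order. So $\varphi$ maps cosets of $M$ to cosets of $M$.

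The function $v$ has two basic properties. First, for $s\in R$ the map $\varphi$ sends each pair $\{ys,ys^{-1}\}$ to $\{\varphi(y)s,\varphi(y)s^{-1}\}$. Hence
$$v(xs)+v(xs^{-1})=\tau_s\,v(x),\qquad\text{where }\tau_s=\chi(s)+\chi(s)^{-1}.\tag{3}$$
Here $\tau_s\neq0$, because $\chi(s)$ has odd order.

Second, $v(ux)=\psi(u)v(x)$ for $u\in M$. Write $g\sim h$ if $gh^{-1}$ generates $M$, and note that this implies $g^{-1}\sim h^{-1}$. Taking $u=xgh^{-1}x^{-1}$, we obtain
$$g\sim h\quad\Longrightarrow\quad v(xg)=w\,v(xh)\ \text{ for some $m$th root of unity } w\ne1.\tag{4}$$

Suppose, for a contradiction, that $v(x)\ne0$ for some $x$.

*Cases (i) and (ii).* We first find $s_0,s_1,s_2\in G$, with $s_i\sim s_j$ for $i\neq j$, and a number $\tau\ne0$, such that
$$v(xs_i)+v(xs_i^{-1})=\tau\,v(x)\qquad(i=0,1,2).\tag{5}$$

In case (ii), choose generators of the three subgroups that lie in one coset of $M$, and apply (3).

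In case (i), $\chi$ is trivial on one of $a$ and $b$, say on $a$. Then $v(ya)=v(y)$ for all $y$, by the definition of $v$. Put $s_i=a^iba^{-i}$. Equation (3) for $b$ at the vertex $xa^i$ gives (5) with $\tau=\tau_b$. For $i\ne j$, the element $s_is_j^{-1}$ is conjugate to $[a^{i-j},b]$. This commutator generates $M$, because $G=\langle a^{i-j},b\rangle$.

Inverting all the $s_i$ if necessary, we may assume by (5) that $v(xs_0)\ne0$. By (4), the three numbers $z_i=v(xs_i)$ are distinct and have equal absolute values. By (4) and (5), the three distances $|z_i-\tau v(x)|=|v(xs_i^{-1})|$ are also equal. So the $z_i$ lie on a circle centred at $0$ and on a circle centred at $\tau v(x)\neq0$. Two such circles have at most two common points, a contradiction.

*Case (iii).* Here $|G/M|=q$, so $q\nmid m$. Replacing $b$ by a power, we may assume that $ba^{-1}\in M$. Then $G/\langle ba^{-1}\rangle$ is cyclic, so $b\sim a$. The number $\omega=\chi(a)=\chi(b)$ is a primitive $q$th root of unity. Put $\tau=\omega+\omega^{-1}$ and $\mathbb K=\mathbb Q(e^{2\pi i/m})$. Applying (3) to $a$ and to $b$, and using (4), we get
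$$v(xa)+v(xa^{-1})=\tau v(x)=w\,v(xa)+w'\,v(xa^{-1})$$
with $w,w'\in\mathbb K\setminus\{1\}$. Hence
$$(w-w')\,v(xa)=(1-w')\,\tau v(x)\neq0,$$
and so $v(xa)/v(x)\in\tau\mathbb K^\times$.

The same argument, with $(xa,a^{-1},b^{-1})$ in place of $(x,a,b)$, gives $v(x)/v(xa)\in\tau\mathbb K^\times$. Multiplying, we find that $\tau^2\in\mathbb K$. Thus $\omega^2$ is a root of the quadratic $X^2-(\tau^2-2)X+1\in\mathbb K[X]$. But the degree of $\omega^2$ over $\mathbb K$ is $\phi(mq)/\phi(m)=q-1\ge4$, a contradiction. ∎

**Lemma 3.** *Suppose that $G$ is nonabelian and $S=\{a^{\pm1},b^{\pm1}\}$, where $a,b\notin G'$ have order 3. If $\varphi\in A$ is not affine, then $G\cong F_{21}$, and neither $\varepsilon_\varphi(\,\cdot\,,a)$ nor $\varepsilon_\varphi(\,\cdot\,,b)$ is constant.*

*Proof.* We have $|G/G'|=3$. Replacing $b$ by $b^{-1}$ if necessary, write $b=ua$ with $u\in G'$. Then $u$ generates $G'$, and its order $m>1$ is prime to 6. Write $aua^{-1}=u^r$, so that $(u^ia)^3=u^{i(1+r+r^2)}$. From $b^3=1$ we get
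$$1+r+r^2\equiv0\pmod m.\tag{6}$$
Hence every element of $G'a$ has order 3. Since $(ab)^{-1}\in G'a$, we have $ababab=1$.

Follow this closed walk from a vertex $x$, and apply $\varphi$. We obtain a relation
$$a^{e_1}b^{e_2}a^{e_3}b^{e_4}a^{e_5}b^{e_6}=1,$$
where the $e_i$ are the signs of $\varphi$ along the walk. In particular, $e_1=\varepsilon(x,a)$ and $e_6=\varepsilon(xb^{-1},b)=\varepsilon(x,b)$. Reducing modulo $G'$ gives $\sum e_i\equiv0\pmod3$. So either all six signs agree, or there are three of each.

Suppose that they agree for every $x$. Then $\varepsilon(x,a)=\varepsilon(x,b)$ for all $x$. This common value is constant along $a$-cycles and along $b$-cycles, so it is constant on $G$. This makes $\varphi$ affine, contrary to hypothesis.

So for some $x$ there are three signs of each kind. Rotate the relation, interchanging the names of $a$ and $b$ if the rotation is by an odd number of places. (This replaces $u$ by $u^{-1}$ and leaves $r$ unchanged.) We reach one of four words, which we evaluate by substituting $b=ua$.

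| Signs | Word | Value |
|---|---|---|
| $+-+-+-$ | $ab^{-1}ab^{-1}ab^{-1}$ | $u^{-3}$ |
| $+++---$ | $abab^{-1}a^{-1}b^{-1}$ | $u^{r-r^2-1}=u^{2r}$ |
| $++-+--$ | $aba^{-1}ba^{-1}b^{-1}$ | $u^{2r-1}$ |
| $++--+-$ | $aba^{-1}b^{-1}ab^{-1}$ | $u^{r-2}$ |

The first two values are not 1, because $m$ is prime to $6r$. Therefore $2r\equiv1$ or $r\equiv2\pmod m$. In either case (6) gives $7\equiv0\pmod m$, so $|G|=21$. In each of the last two words, both $a$ and $b$ occur with both signs. This proves the final assertion. ∎

We now return to an arbitrary connected Cayley graph $\Gamma$ of odd square-free order.

**Proposition 4.** *Let $N\trianglelefteq G$ have prime order $p$, and suppose that $N$ is not a block. Then $p=7$, and $N\le\langle a,b\rangle\cong F_{21}$ for some $a,b\in R$ of order 3.*

*Proof.* Since $N$ is the only subgroup of order $p$, (B1) shows that $R$ has no element of order $p$. Hence $p\nmid|G/G'|$, and $N\le G'$. The cyclic group $G'$ is generated by commutators of elements of $R$, so $N\le\langle[a,b]\rangle$ for some $a,b\in R$.

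Put $H=\langle a,b\rangle$. If $a\in H'$, then $\langle a\rangle$ is normal in $H$ with cyclic quotient. This gives $N\le H'\le\langle a\rangle$, so $a$ has order $p$, which is false. Thus $a\notin H'$, and likewise $b\notin H'$.

Let $\Delta=\mathrm{Cay}(H,\{a^{\pm1},b^{\pm1}\})$, and let $B$ be its group of colour-preserving automorphisms. By (B2), $N$ is not a block of $\Delta$. By Lemma 1(a), it is not normal in $B$. Since $N$ is characteristic in both $H$ and $H'$, neither of these groups is normal in $B$. So $\Delta$ is not CCA, and by Lemma 1(b), $H'$ is not a block of $\Delta$.

Cases (i) and (iii) of Lemma 2 now force $a$ and $b$ to have order 3. Lemma 3 gives $H\cong F_{21}$, and so $N=H'$ has order 7. ∎

## 4. Proof of the Theorem

### Necessity

Suppose that $\Gamma$ is not CCA. By Lemma 1(c), some subgroup $N$ of prime order in $F$ is not normal in $A$. By Lemma 1(b), $N$ is not a block. Proposition 4 shows that $|N|=7$, and gives $a,b\in R$ of order 3 with
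$$N\le E:=\langle a,b\rangle\cong F_{21}.$$
By (B1), $E$ is a block and $R$ has no element of order 7. By Lemma 2(ii) and (B2), $R$ does not meet a third subgroup of order 3 in $E$. Hence
$$R\cap E=\{a^{\pm1},b^{\pm1}\}.\tag{7}$$

*Step 1: $E$ is normal in $G$.* Write $F=N\times D$. Since $7\nmid|D|$, Proposition 4 and Lemma 1(b) show that every subgroup of prime order in $D$ is normal in $A$. So $D$ and $C_A(D)$ are normal in $A$, and $C_G(D)$ is a block by Lemma 1(a).

The block $C_G(D)\cap E$ contains $N$ and cannot equal $N$, so it is $E$. Thus $E$ centralises $D$. It follows that $E$ is normal, and hence characteristic, in $ED=EF$. Since $EF$ contains $G'$, it is normal in $G$. Therefore $E\trianglelefteq G$.

*Step 2: $G$ splits.* The normal Hall subgroup $E$ contains all elements of order 3 or 7. So each $s\in R\setminus E$ has prime order not dividing 42. Such an element normalises $N$ and at least one of the seven subgroups of order 3 in $E$. It centralises both, since their automorphism groups have orders 6 and 2.

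Thus $G_1=\langle R\setminus E\rangle$ centralises $E$. As $R$ generates $G$ and $Z(E)=1$, we obtain $G=G_1\times E$.

*Step 3: $S$ splits.* Both $G_1$ and $E$ are blocks by (B1), so each $\varphi\in A$ has the form
$$\varphi(x_1x_2)=\varphi_1(x_1)\,\varphi_2(x_2)\qquad(x_1\in G_1,\ x_2\in E).$$
Here $\varphi_1$ is a permutation of $G_1$, and $\varphi_2$ is a colour-preserving automorphism of $\mathrm{Cay}(E,\{a^{\pm1},b^{\pm1}\})$. Affine maps of $E$ permute the cosets of $N$, and $N$ is not a block. We can therefore choose $\varphi$ so that $\varphi_2$ is not affine.

Suppose that $s=s_1s_2\in S$, with $1\ne s_1\in G_1$ and $1\ne s_2\in E$. The element $s_2$ has prime order, and it is a power of $s$ because $|G_1|$ and $|E|$ are coprime. So $s_2\in\{a^{\pm1},b^{\pm1}\}$ by (7). For $x\in E$, comparing components in $\varphi(xs)=\varphi(x)s^{\varepsilon(x,s)}$ gives
$$\varphi_1(s_1)=\varphi_1(1)\,s_1^{\varepsilon(x,s)},\qquad \varphi_2(xs_2)=\varphi_2(x)\,s_2^{\varepsilon(x,s)}.$$
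The first equation shows that $\varepsilon(x,s)$ does not depend on $x\in E$. The second then says that $\varphi_2$ has constant sign on $s_2$, contrary to Lemma 3.

Hence $S\subseteq G_1\cup E$, and (7) shows that $S\cap E$ is the Fano set $\{a^{\pm1},b^{\pm1}\}$. This proves conditions 1 and 2, which give the Cartesian decomposition directly. We have shown in particular that a connected non-CCA Cayley graph of odd square-free order has order divisible by 21. Since $21\nmid|G_1|$, the connected graph $\mathrm{Cay}(G_1,S_1)$ is CCA.

### The graph of order 21

Realise $F_{21}$ as the group of maps $z\mapsto\lambda z+t$ of $\mathbb Z_7$ with $\lambda\in\{1,2,4\}$. Its subgroups of order 3 are the seven point stabilisers. The full affine group of $\mathbb Z_7$ normalises $F_{21}$ and is 2-transitive on points. So all Fano sets are equivalent under $\mathrm{Aut}(F_{21})$, and we may take
$$a(z)=2z,\qquad b(z)=2z+1.$$

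The translates of $L=\{0,1,3\}$ are the lines of a Fano plane:
$$013,\quad124,\quad235,\quad346,\quad450,\quad561,\quad602.$$
The group $F_{21}$ permutes these lines transitively, and $b$ permutes the points of $L$ cyclically. Hence $F_{21}$ acts regularly on the 21 flags, and we may identify $x\in F_{21}$ with the flag $(x(0),x(L))$.

The stabilisers of $0$ and $L$ are $\langle a\rangle$ and $\langle b\rangle$. So $xa^{\pm1}$ are the other two flags with the same point as $x$, and $xb^{\pm1}$ are the other two with the same line. The Cayley graph is therefore $\Lambda$, and every collineation induces a colour-preserving automorphism.

The permutation $(2\;4)(5\;6)$ is a collineation. It fixes $L$ pointwise and interchanges the other two lines through $0$. The induced automorphism $\sigma$ therefore fixes the vertices $1$ and $b$, and sends $a$ to $a^{-1}$. No group automorphism does this, because $a$ and $b$ have the same nontrivial image in $F_{21}/F_{21}'\cong\mathbb Z_3$. Thus $\sigma$ is not affine.

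### Sufficiency

If conditions 1 and 2 hold, then $x_1x_2\mapsto x_1\sigma(x_2)$ is a colour-preserving automorphism of $\Gamma$. It fixes 1 and is not a group automorphism, so $\Gamma$ is not CCA. This completes the proof of the Theorem. ∎

**Remark.** The product in the Theorem is a product of coloured Cayley graphs. Given condition 1, one may equivalently require only that $\Gamma\cong\Gamma_1\square\Lambda$ as uncoloured graphs, for some graph $\Gamma_1$.

To see this, use Sabidussi's theorem [6]: the automorphism group of a Cartesian product of two connected graphs with no common nontrivial factor is the direct product of their automorphism groups. It applies because $\Gamma_1$ and $\Lambda$ have coprime orders. The two layers through the vertex 1 are then blocks of imprimitivity for the regular group $G$, so they are subgroups. By their orders they are $G_1$ and $E$. Hence $S\subseteq G_1\cup E$ and $\mathrm{Cay}(E,S\cap E)\cong\Lambda$. The graph $\Lambda$ has only 14 triangles, so each has a nontrivial stabiliser in $E$. The two triangles through 1 are therefore subgroups of order 3, and $S\cap E$ is a Fano set.
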